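\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\title{On the Conformal Compactness of Asymptotically Hyperbolic Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complete simply connected Einstein manifold whose sectional curvature $K$ tends to $-1$ need not be conformally compact. In every dimension at least four we construct examples with arbitrarily pinched curvature and $|K+1|=O(r^{-1/2})$ which are not quasi-isometric to any conformally compact manifold. We also find the exact decay needed for the geodesic compactification. Under a bound $|K+1|\leq C\omega(r)$, it always has continuous boundary values if and only if $\int\omega<\infty$, and it always has boundary values in every $L^p$ if and only if $\int\omega^2<\infty$. See Theorem \ref{thm.main} and Theorem \ref{thm.sharp}.
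\end{abstract}

\maketitle

\section{Introduction}

Let $(X^{n+1},g)$ be a connected, complete, noncompact Riemannian manifold. It is \textit{conformally compact} if $X$ is the interior of a compact manifold with boundary $\overline X$ and, for a smooth defining function $\rho$, the tensor $\rho^2g$ extends to a continuous metric on $\overline X$. It is \textit{asymptotically hyperbolic Einstein} if
$$
\Ric_g=-ng
$$
and its sectional curvature $K$ tends to $-1$ at infinity. We assume $n\geq3$, since Einstein metrics of lower dimension have constant curvature.

The first notion is extrinsic and the second is intrinsic. It is a basic problem to decide which intrinsic conditions force a conformal compactification to exist; see the introduction of \cite{BL}. To exclude cusps, one assumes that $X$ has an \textit{essential subset} \cite{BM}. For us this is a compact domain with smooth strictly convex boundary $\Sigma$, such that the outward normal exponential map of $\Sigma$ is a diffeomorphism onto the closed exterior, and $K<0$ there. If $X$ is simply connected and negatively curved, any geodesic ball will do. In the exterior,
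$$
g=dr^2+g_r,\qquad \bar g_r:=e^{-2r}g_r .
$$
Here $g_r$ is a family of metrics on $\Sigma$, and $\rho=e^{-r}$ gives the \textit{geodesic compactification} $d\rho^2+\bar g_r$.

The problem is well understood when $K+1$ decays exponentially. There is then a H\"older continuous compactification, whose regularity improves with the exponent; see \cite{ST,Ba,BG,HQS,Gi}. For Einstein metrics with $K+1=O(e^{-2r})$, Bahuaud--Gicquaud \cite{BG} obtained $C^{1,\alpha}$ compactifications, and Bahuaud--Lee \cite{BL} showed that $C^2$ can fail. Gicquaud--Ji--Shi \cite{GJS} derived exponential decay from an integral bound on the Weyl tensor. The metrics given by the existence theorems \cite{GL,Le} are conformally compact by construction.

To our knowledge, these works leave the following question open: is every asymptotically hyperbolic Einstein manifold with an essential subset conformally compact? We answer it in the negative, and we measure how much decay is needed.

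\begin{definition}
A \textit{decay rate} is a nonincreasing function $\omega:[0,\infty)\to(0,\infty)$, tending to $0$, such that $(1+r)^2\omega(r)$ is nondecreasing.
\end{definition}

The last requirement only excludes sudden drops. For example, $(1+r)^{-a}$ with $0<a\leq2$ and $((e+r)\log(e+r))^{-1/2}$ are decay rates.

\begin{theorem}\label{thm.main}
Let $n\geq3$ and $\eta>0$, and let $\omega$ be a decay rate with $\int_0^\infty\omega^2=\infty$. There is a complete metric $g$ on $\RR^{n+1}$ with
\begin{equation}\label{eq.main}
\Ric_g=-ng,\qquad |K+1|\leq\min\{\eta,\,C\omega(r)\},
\end{equation}
which is not quasi-isometric to any conformally compact manifold. In particular, $g$ has no conformal compactification and is not quasi-isometric to $\HH^{n+1}$.
\end{theorem}

Negatively curved Einstein manifolds that are not quasi-isometric to $\HH^{n+1}$ are of course known: the other rank one symmetric spaces, or the universal covers of the examples in \cite{FP}. Their curvature does not tend to $-1$.

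The second theorem explains the exponent $2$.

\begin{theorem}\label{thm.sharp}
Let $\omega$ be a decay rate. Suppose $(X^{n+1},g)$ has an essential subset, $\Ric_g=-ng$ and $|K+1|\leq C\omega(r)$.
\begin{itemize}
\item[(a)] If $\int_0^\infty\omega<\infty$, then $\bar g_r$ converges uniformly to a continuous metric on $\Sigma$, and $(X,g)$ is conformally compact.
\item[(b)] If $\int_0^\infty\omega^2<\infty$, then $\bar g_r$ and $\bar g_r^{-1}$ converge in $L^p(\Sigma)$, for every $p<\infty$, to a measurable metric and its inverse.
\end{itemize}
Neither hypothesis can be weakened. For each $\eta>0$ there is a complete metric on $\RR^{n+1}$ satisfying \eqref{eq.main}, with a geodesic ball as essential subset, such that
\begin{itemize}
\item[(c.1)] if $\int_0^\infty\omega=\infty$, the metrics $\bar g_r$ are not uniformly equivalent;
\item[(c.2)] if $\int_0^\infty\omega^2=\infty$, then $\bar g_r^{-1}$ is unbounded in $L^{n/2}(\Sigma)$.
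\end{itemize}
\end{theorem}

Statement (a) is the standard Riccati argument of \cite{Ba,BG} and does not use the Einstein equation. Statement (b) does use it. For instance, the end $dr^2+e^{2r}(e^{2r^{1/4}}dx_1^2+dx_2^2+\dots+dx_n^2)$ over a torus has $K+1=O(r^{-3/4})$, and its metrics $\bar g_r$ diverge everywhere.

The construction shares some tools with the method of Wang--Zhou \cite{WZ}. They compare the Fefferman--Graham compactification \cite{FG}, defined by $-\Delta_g\log\rho_F=n$, with a fixed compactification. To estimate the ratio of the two defining functions, they extend boundary data at the scale of the distance to the boundary and correct the result with Lee's weighted Schauder theory. We use similar tools for metrics with $n-1$ commuting Killing fields. For these the Einstein equation itself becomes a system for such ratios, because the reciprocal length of each coordinate Killing field solves the Fefferman--Graham equation.

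The new point is to bound only the \textit{derivatives} of the logarithms of these ratios. The weights are powers of $\omega(\log\frac1\rho)$, so they sit at the endpoint of the indicial interval, and the ratios are free to degenerate. We insert an oscillation of size $\omega$ at every scale. Its quadratic effect has a sign and accumulates like $\int\omega^2$. This destroys a quasi-isometry invariant of conformally compact manifolds.

Several other ideas are borrowed. The reduction by Killing fields, with the constraints integrated as ordinary differential equations, is classical in relativity \cite{Go}. The two thresholds $\int\omega$ and $\int\omega^2$ are familiar from lacunary series and from Carleson's work on quasisymmetric maps \cite{Ca}. The invariant we use is a form of conformal modulus at infinity, as in \cite{Pa,BP,BS}.

\begin{corollary}
Consider Einstein manifolds with an essential subset and $|K+1|=O(r^{-a})$.
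\begin{itemize}
\item[(i)] If $a>1$, they are all conformally compact.
\item[(ii)] If $\frac12<a\leq1$, they all have a conformal infinity in every $L^p$, but the geodesic compactification can be discontinuous.
\item[(iii)] If $0<a\leq\frac12$, some of them have no conformal compactification.
\end{itemize}
\end{corollary}

\begin{remark}
In the range $\int\omega^2<\infty=\int\omega$, we do not know whether some compactification other than the geodesic one is always continuous.
\end{remark}

Section \ref{sec.2} collects the geometric identities, and Section \ref{sec.3} the linear estimates. In Section \ref{sec.4} we construct a periodic Einstein metric, and in Section \ref{sec.5} we transplant it to the ball. The two theorems are proved in Section \ref{sec.6}. Section \ref{sec.app} contains the perturbation theorem used for the transplantation.

\section{Einstein Manifold and Its Geodesic Compactification}\label{sec.2}

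Write $\cK=\cK(g)$ for the curvature tensor of $g$ minus the tensor of constant curvature $-1$. Every decay rate satisfies
\begin{equation}\label{eq.slow}
\omega(s)\leq(1+|r-s|)^2\omega(r).
\end{equation}

\subsection{Level Sets of the Distance Function}
Let $S$ be the shape operator of the level sets of $r$, and put $B=S-I$. Let $\Gamma_r$ be the Levi-Civita connection of $g_r$. A prime denotes $\partial_r$, and norms are taken with respect to $g_r$.

\begin{lemma}\label{lem.ric}
Under the hypotheses of Theorem \ref{thm.sharp}, for $0\leq s\leq r$,
$$
|B|+|\nabla B|+|\Gamma_r-\Gamma_s|\leq C\omega(r),\qquad |\tr B|\leq C\omega(r)^2 .
$$
Moreover, with $\Gamma=\Gamma_r-\Gamma_0$, and with indices raised and derivatives taken by $g_r$,
\begin{equation}\label{eq.gauss}
(B'+nB)^i_j=g_r^{il}\left(\nabla_k\Gamma^k_{lj}-\nabla_l\Gamma^k_{kj}\right)+O(\omega^2).
\end{equation}
\end{lemma}

\begin{proof}
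By \eqref{eq.slow}, an inequality $F'\leq-\frac12F+C\omega^j$ on $[s,r]$ implies
$$
F(r)\leq e^{-(r-s)/2}F(s)+C\omega(r)^j.
$$
We use this four times, for large $r$.

The Riccati equation reads
$$
B'+2B+B^2=-\cK(\cdot,\partial_r)\partial_r .
$$
Since $S>0$ and $K\to-1$, Riccati comparison shows that $B\to0$ uniformly. Hence $|B|\leq C\omega$. The right side is trace free, so $(\tr B)'+2\tr B=-|B|^2$, and $|\tr B|\leq C\omega^2$.

On an Einstein manifold, $\Delta\cK$ is a sum of terms linear and quadratic in $\cK$. Interior estimates, on balls of fixed radius lifted by the exponential map, give $|\nabla\cK|\leq C\omega$. Differentiating the Riccati equation and using $S>0$, we get $|\nabla B|'\leq-|\nabla B|+C\omega$. So $|\nabla B|\leq C\omega$.

The tensor $\Gamma_r'$ is a linear combination of components of $\nabla B$. It has type $(1,2)$ and $g_r'=2g_r(I+B)$, so
$$
|\Gamma_r-\Gamma_s|'\leq-(1-C\omega)|\Gamma_r-\Gamma_s|+C\omega.
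$$
This gives the remaining bound.

Finally, the Gauss and Riccati equations give, for the Ricci endomorphism of $g_r$,
$$
\Ric_{g_r}=S'+(\tr S)S-n=B'+nB+(\tr B)S.
$$
As a bilinear form, $\Ric_{g_r}$ differs from the bracket in \eqref{eq.gauss} by $\Ric_{g_0}$ and by terms quadratic in $\Gamma$. Since $|\Ric_{g_0}|_{g_r}\leq Ce^{-r}\leq C\omega^2$, we obtain \eqref{eq.gauss}.
\end{proof}

\subsection{Warped Products}
Let $\HH^2=\{z=x+iy:y>0\}$, with metric $g_{\HH}=y^{-2}|dz|^2$. Put
$$
D=(D_x,D_y)=(y\partial_x,y\partial_y),\qquad \cL_s=D_x^2+D_y^2-sD_y .
$$
The Laplacian of $g_\HH$ is $\cL_1$. Set $m=n-1$, and fix $c_1,c_2>0$ with $c_1=(n-2)c_2$ and $c_1^2+(n-2)c_2^2=1$. Given functions $\chi,v,f$ on $\HH^2$, define
\begin{equation}\label{eq.def}
\phi=\chi-\log y,\qquad e^{2\psi}=e^v|D\phi|^2,\qquad \phi_1=\phi+c_1f,\qquad\phi_2=\phi-c_2f,
\end{equation}
and consider the metric
\begin{equation}\label{eq.warp}
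g=\gamma+e^{2\phi_1}g_{\RR}+e^{2\phi_2}g_{\RR^{n-2}},\qquad\gamma=e^{2\psi}g_\HH .
\end{equation}
Let $E=\Ric_g+ng$. Its mixed components vanish. With all operators taken in $\gamma$, its restrictions to the fibers and to the base are
\begin{equation}\label{eq.E}
\begin{aligned}
E|_{i\text{-th fiber}}&=\left(n-\Delta\phi_i-m\langle\nabla\phi,\nabla\phi_i\rangle\right)g,\\
E|_{\mathrm{base}}&=(K_\gamma+n)\gamma-m(\nabla^2\phi+d\phi^2)-df^2 .
\end{aligned}
\end{equation}
The first line vanishes exactly when $\Delta_g\phi_i=n$, that is, when $e^{-\phi_i}$ solves the Fefferman--Graham equation. Thus $f$ and $\chi$ measure the ratios of $e^{-\phi_1}$, $e^{-\phi_2}$ and $y$.

\begin{lemma}\label{lem.red}
Suppose $\chi,v,f\in C^4(\HH^2)$, the functions $v,Dv,Df$ are bounded, and $|D\chi|\leq\frac12$. Assume
\begin{align}
\cL_nf&=-m\langle D\chi,Df\rangle,\label{eq.1}\\
D_yv+n(e^v-1)D_y\phi&=\frac{2\langle Df,D\phi\rangle D_yf-|Df|^2D_y\phi}{m|D\phi|^2},\label{eq.2}\\
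\cL_{-1}\chi&=|D\chi|^2+n(e^v-1)|D\phi|^2.\label{eq.3}
\end{align}
Then the metric \eqref{eq.warp} satisfies $\Ric_g=-ng$. Furthermore,
\begin{equation}\label{eq.key}
(n+1)D_y\chi+D_xP^x+D_yP^y=m|D\chi|^2-|Df|^2,
\end{equation}
where $P^x=2D_x\psi+(n-3)D_x\chi$ and $P^y=2D_y\psi-2\psi+(n-3)D_y\chi$.
\end{lemma}

\begin{proof}
We have $\cL_1\phi=1+\cL_1\chi$ and $|D\phi|^2=1-2D_y\chi+|D\chi|^2$. So \eqref{eq.3} is equivalent to
\begin{equation}\label{eq.phi}
\cL_1\phi=(ne^v-m)|D\phi|^2=ne^{2\psi}-m|D\phi|^2,
\end{equation}
and \eqref{eq.1} says that $\cL_1f+m\langle D\phi,Df\rangle=0$. Hence $E$ vanishes on the fibers.

On the base write $E=E^\circ+\kappa\gamma$, with $E^\circ$ trace free, and put $Q=E(\partial_z,\partial_z)$. Write also $\gamma=e^{2\Psi}|dz|^2$, so that $e^{2\Psi}=4e^v\phi_z\phi_{\bar z}$. By \eqref{eq.phi}, $\phi_{z\bar z}=(ne^v-m)\phi_z\phi_{\bar z}$. Therefore
$$
\nabla^2\phi(\partial_z,\partial_z)=\phi_{zz}-2\Psi_z\phi_z=-\phi_z\left(v_z+(ne^v-m)\phi_z\right).
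$$
By \eqref{eq.E}, $Q=m\phi_z\vartheta$, where
$$
\vartheta=v_z+n(e^v-1)\phi_z-\frac{f_z^2}{m\phi_z}.
$$
The real $1$-form $\Theta=\vartheta\,dz+\bar\vartheta\,d\bar z$ is
$$
\Theta=dv+n(e^v-1)d\phi-\frac{2\langle Df,D\phi\rangle\,df-|Df|^2d\phi}{m|D\phi|^2}.
$$
So \eqref{eq.2} says that $\Theta=\Theta_x\,dx$.

The contracted Bianchi identity for $g$ gives $\operatorname{div}_\gamma E^\circ+mE^\circ(\nabla\phi,\cdot)=-m\kappa\,d\phi$. Its $dz$-component is
$$
2e^{-2\Psi}(Q_{\bar z}+m\phi_{\bar z}Q)=-m\kappa\phi_z.
$$
Substituting $Q=m\phi_z\vartheta$, we find
\begin{equation}\label{eq.bianchi}
\vartheta_{\bar z}+ne^v\phi_{\bar z}\vartheta=-\tfrac12e^{2\Psi}\kappa .
\end{equation}
The imaginary part of this equation is $d\Theta+ne^vd\phi\wedge\Theta=0$, that is,
$$
D_y\Theta_x=ne^v(1-D_y\chi)\Theta_x.
$$
Thus $|\Theta_x|$ is nondecreasing in $y$. But $y\Theta_x$ is bounded, so $\Theta=0$. Then $Q=0$, and $\kappa=0$ by \eqref{eq.bianchi}.

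To prove \eqref{eq.key}, take the trace of the second line of \eqref{eq.E}. Using $e^{2\psi}K_\gamma=-1-\cL_1\psi$ and \eqref{eq.phi}, we get
$$
\begin{aligned}
-2-2\cL_1\psi&=n(n-3)e^{2\psi}-m(m-1)|D\phi|^2+|Df|^2\\
&=(n-3)\cL_1\phi-m|D\phi|^2+|Df|^2 .
\end{aligned}
$$
In terms of $\chi$ this is $2\cL_1\psi+(n-3)\cL_1\chi+2mD_y\chi=m|D\chi|^2-|Df|^2$, which is \eqref{eq.key}.
\end{proof}

\section{Analysis at the Endpoint Weight}\label{sec.3}

In Sections \ref{sec.3}--\ref{sec.5} we assume
\begin{equation}\label{eq.norm}
\omega(0)=1,\qquad\omega(t)\leq(1+t)^{-1/2}.
\end{equation}
This is no loss. Indeed, $\min\{\omega/\omega(0),(1+t)^{-1/2}\}$ is again a decay rate, and by Cauchy condensation the replacement preserves the divergence of $\int\omega$ and of $\int\omega^2$. From \eqref{eq.norm} we get
\begin{equation}\label{eq.cube}
\int_t^\infty\omega^3\leq\int_0^\infty\min\{\omega(t),s^{-1/2}\}^3\,ds=3\omega(t).
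\end{equation}
In these sections, $C$ and $c$ denote positive constants depending only on $n$.

\subsection{Function Spaces}
Fix $\alpha\in(0,1)$, say $\alpha=\frac12$. For $j=1,2,3$, define
$$
\Omega_j(y)=\begin{cases}\omega(\log\frac1y)^j,&y\leq1,\\ y^{-1/2},&y\geq1.\end{cases}
$$
Then $\Omega_j\leq1$, $\Omega_1^2\leq\Omega_2$ and $\Omega_1\Omega_2\leq\Omega_3$. By \eqref{eq.slow},
\begin{equation}\label{eq.temp}
\Omega_j(y')\leq C\,\Omega_j(y)\max\{y/y',y'/y\}^{1/2}.
\end{equation}
The \textit{M\"obius chart} at $z=x+iy$ is the map $z'\mapsto x+yz'$, defined on the hyperbolic unit ball about $i$. Let $|u|_l(z)$ be the $C^{l,\alpha}$ norm of $u$ in this chart.

\begin{definition}
Let $\Lambda^l_j$ be the Banach space of functions on $\HH^2$, $2\pi$-periodic in $x$, for which
$$
\|u\|_{\Lambda^l_j}=\sup_z\,\Omega_j(y)^{-1}|u|_l(z)<\infty .
$$
Let $\dot\Lambda_j^{l+1}$ be the Banach space of periodic $u$ with $Du\in\Lambda^l_j$ and $u\to0$ as $y\to\infty$, normed by $\|Du\|_{\Lambda_j^l}$.
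\end{definition}

Elements of $\dot\Lambda_j^{l+1}$ need not be bounded. Integration from $y=\infty$ gives only
\begin{equation}\label{eq.ell}
|u|\leq C\|u\|_{\dot\Lambda_j^{l+1}}\,\ell(y),\qquad \ell(y)=\begin{cases}1+\log\frac1y,&y\leq1,\\ y^{-1/2},&y\geq1.\end{cases}
\end{equation}

\subsection{Invertibility}
The words even and odd refer to the variable $x$.

\begin{lemma}\label{lem.lin}
For $1\leq l\leq 6$, the operators $\cL_n$, $D_y-n$ and $\cL_{-1}$ have bounded linear right inverses, respectively
\begin{itemize}
\item[(1)] $\cG_1:\Lambda_3^{l-1}\to\Lambda_1^{l+1}$, on odd functions;
\item[(2)] $\cG_2:\Lambda_2^l\to\Lambda_2^l$, on even functions;
\item[(3)] $\cG_3:\Lambda_2^{l-1}\to\dot\Lambda_2^{l+1}$, on even functions.
\end{itemize}
\end{lemma}

\begin{proof}
In each case let the datum $F$ have norm $1$.

(1) Define $b(y)$ by $b(0)=0$ and
$$
D_yb=\int_1^\infty s^{-n-1}\Omega_3(sy)\,ds.
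$$
Then $\cL_nb=-\Omega_3$, and $0<D_yb\leq C\Omega_3$ by \eqref{eq.temp}. So $b$ is bounded, and \eqref{eq.cube} gives $b\leq C\Omega_1$ for $y\leq1$.

Solve $\cL_nu=F$ on the cylinder $\{1/k<y<k\}$ with zero boundary values. The maximum principle gives $|u|\leq b$. By uniqueness $u$ is odd, so it vanishes at $x=0$ and $x=\pi$. On $0\leq x\leq\pi$, the function $\beta=y^{-1/2}\cos(\frac x2-\frac\pi4)$ satisfies $\beta\geq(2y)^{-1/2}$, and
$$
\cL_n\beta=\left(\tfrac14+\tfrac n2-\tfrac{y^2}4\right)\beta\leq-\beta\qquad\text{for }y\geq y_0(n).
$$
Hence $|u|\leq C\beta$ for $y\geq y_0$, and so $|u|\leq C\Omega_1$ everywhere. Let $k\to\infty$ and apply Schauder estimates in M\"obius charts. The limit is the only periodic solution that tends to zero at both ends, so it depends linearly on $F$.

(2) Put $\cG_2F=-\int_1^\infty s^{-n-1}F(x,sy)\,ds$. In M\"obius charts, the map $(x,y)\mapsto(x,sy)$ becomes $(x',y')\mapsto(x'/s,y')$. For $s\geq1$, the function $F(x,sy)$ therefore has $|\cdot|_l$-norm at most $C\Omega_2(sy)\leq Cs^{1/2}\Omega_2(y)$. This is integrable against $s^{-n-1}$.

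(3) Regard functions of $(x,y)$ as functions of $Z=(x,Y)\in\RR\times\RR^3$, with $y=|Y|$. Then $\cL_{-1}=y^2\Delta_{\RR^4}$. Let $u=\cG_3F$ be the Newtonian potential of $F/y^2$. Integrating first in $x'$, and using $\Omega_2(y)\leq y^{-1/2}$ and \eqref{eq.temp}, we find
$$
|u|\leq C\int_{\RR^3}\frac{\Omega_2(|Y'|)\,dY'}{|Y'|^2|Y-Y'|}\leq Cy^{-1/2},\qquad
|Du|\leq Cy\int_{\RR^3}\frac{\Omega_2(|Y'|)\,dY'}{|Y'|^2|Y-Y'|^2}\leq C\Omega_2(y).
$$
The function $u$ is even and periodic. Apply Schauder estimates to $u-u(z)$ in the M\"obius chart at $z$.
\end{proof}

\section{The Periodic Einstein Metric}\label{sec.4}

\subsection{The Linear Solution}
Let $\Xi(s)$ be the multiple of $s^{n/2}K_{n/2}(s)$ with $\Xi(0)=1$, where $K_{n/2}$ is the modified Bessel function. Then $\Xi>0$ and $\Xi=O(e^{-s/2})$. For each $j\geq1$, $(s\partial_s)^j\Xi=O(\min\{s,e^{-s/2}\})$.

For $\mu>0$, the function $\Xi(\mu y)\sin\mu x$ is annihilated by $\cL_n$. It is the extension of $\sin\mu x$ obtained by averaging at scale $y$. Let $N\equiv1\pmod4$ be a large integer, and set
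$$
f_0=\sum_{k\geq0}\omega_k\,\Xi(N^ky)\sin(N^kx),\qquad\omega_k=\omega(k\log N).
$$

\begin{lemma}\label{lem.seed}
One can fix $N=N(n)$ so that the following hold.
\begin{itemize}
\item[(1)] $f_0$ is odd, $\cL_nf_0=0$, and $\|f_0\|_{\dot\Lambda_1^7}\leq C$.
\item[(2)] If $N^{-k}\leq y\leq2N^{-k}$ and $J$ is an interval of length $2\pi N^{-k}$, then
$$
\int_J|Df_0|^2dx\geq c\,\omega_k^2|J|.
$$
\item[(3)] If $\int\omega=\infty$, then $f_0(\frac\pi2,y)\to\infty$ as $y\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Every $D$-derivative of positive order of the $k$-th term is $O(\omega_k\min\{s,e^{-s/2}\})$, where $s=N^ky$. Summing and using \eqref{eq.slow} gives (1).

For (2), the $k$-th term of $D_xf_0$ is $\omega_ks\,\Xi(s)\cos(N^kx)$, with $1\leq s\leq2$. The sum of the other terms is at most
$$
C\omega_k\sum_{i\geq1}\left((1+i\log N)^2N^{-i}+e^{-N^i/4}\right).
$$
For large $N$ this is an arbitrarily small multiple of $\omega_k$.

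For (3), note that $\sin(N^k\pi/2)=1$ for all $k$, and $\sum\omega_k=\infty$.
\end{proof}

\subsection{The Nonlinear Solution}

\begin{lemma}\label{lem.model}
There is $\epsilon_0=\epsilon_0(n)>0$ and a smooth curve
$$
(-\epsilon_0,\epsilon_0)\ni\epsilon\longmapsto(f_1,v,\chi)\in\Lambda_1^7\times\Lambda_2^6\times\dot\Lambda_2^7
$$
such that $f=\epsilon f_0+f_1$, $v$ and $\chi$ satisfy the hypotheses of Lemma \ref{lem.red}. Moreover,
\begin{equation}\label{eq.size}
\|f_1\|_{\Lambda_1^7}\leq C|\epsilon|^3,\qquad\|v\|_{\Lambda_2^6}+\|\psi\|_{\Lambda_2^6}+\|D\chi\|_{\Lambda_2^6}\leq C\epsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
We look for $f_1$ odd and $v,\chi$ even. Equations \eqref{eq.1}--\eqref{eq.3} follow from the fixed point problem
$$
\begin{aligned}
f_1&=\cG_1\big(-m\langle D\chi,Df\rangle\big),\\
v&=\cG_2\Big(n(e^v-1-v)-n(e^v-1)D_y\chi+\frac{2\langle Df,D\phi\rangle D_yf-|Df|^2D_y\phi}{m|D\phi|^2}\Big),\\
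\chi&=\cG_3\big(|D\chi|^2+n(e^v-1)|D\phi|^2\big).
\end{aligned}
$$
The three arguments have the required parities. Multiplication is bounded from $\Lambda^6_1\times\Lambda^6_1$ to $\Lambda^6_2$, from $\Lambda^6_1\times\Lambda^6_2$ to $\Lambda^6_3$, and from $\Lambda^6_2\times\Lambda^6_2$ to $\Lambda^6_2$. So by Lemma \ref{lem.lin}, the right side is an analytic map of $(\epsilon,f_1,v,\chi)$ near the origin.

Its linear part is $(0,0,n\cG_3v)$, which is nilpotent and independent of $\epsilon$. The implicit function theorem gives a smooth curve of solutions of size $O(\epsilon^2)$. The first equation then gives $f_1=O(|\epsilon|^3)$, and \eqref{eq.def} gives the bound on $\psi$.
\end{proof}

\subsection{Boundary Asymptotics}
We now show that the quadratic effect of the oscillation accumulates.

\begin{lemma}\label{lem.decay}
If $\int\omega^2=\infty$ and $\epsilon>0$ is small, then
$$
\lim_{y\to0}\int_0^{2\pi}e^{-\chi(x,y)}dx=0 .
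$$
\end{lemma}

\begin{proof}
Put $y=e^{-t}$ with $t\geq0$, and
$$
M(t)=\int_0^{2\pi}e^{-\chi}(n+1-P^y)\,dx .
$$
By \eqref{eq.size}, $|P^x|+|P^y|+|D\chi|\leq C\epsilon^2\omega(t)^2$. So $M$ is comparable to $\int e^{-\chi}dx$. By \eqref{eq.key},
$$
D_y\left(e^{-\chi}(n+1-P^y)\right)=e^{-\chi}\left(D_xP^x+|Df|^2-m|D\chi|^2+P^yD_y\chi\right).
$$
Integrate over a period, and move $D_x$ onto $e^{-\chi}$. Since $\partial_t=-D_y$, we obtain
$$
\frac{dM}{dt}\leq-\int_0^{2\pi}e^{-\chi}|Df|^2dx+C\omega(t)^4M .
$$

Suppose $N^{-k}\leq y\leq2N^{-k}$ with $k\geq1$. Divide $[0,2\pi]$ into $N^k$ equal intervals. On each of them $\chi$ has bounded oscillation, and $|Df_1|\leq C\epsilon^3\omega_k$. Lemma \ref{lem.seed}-(2) therefore gives
$$
\int_0^{2\pi} e^{-\chi}|Df|^2dx\geq c\epsilon^2\omega_k^2M.
$$
The corresponding $t$-intervals are disjoint and have length $\log 2$. Since $\sum\omega_k^2=\infty$, while $\int\omega^4<\infty$ by \eqref{eq.norm}, we conclude that $\log M\to-\infty$.
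\end{proof}

\section{Einstein Metrics on the Ball}\label{sec.5}

The metric of Section \ref{sec.4} is translation invariant, so its curvature does not tend to $-1$ in every direction. We now insert it, at a very small scale, into hyperbolic space.

\subsection{The Approximate Solution}
The group $G=O(2)\times O(n-1)$ acts on $X=\HH^{n+1}$ and fixes a point $o$. The orbit space is a quadrant of $\HH^2$, which we realize as $\{A_1\geq0,\ A_2\geq0\}$, where
$$
A_1=\frac{x+2}{y},\qquad A_2=\frac{16-|z+2|^2}{8y}.
$$
These functions are the hyperbolic sines of the distances to two orthogonal geodesics. So the hyperbolic metric of $X$ is
$$
g_\HH+A_1^2g_{S^1}+A_2^2g_{S^{n-2}}.
$$
The functions $yA_1$ and $yA_2$ are smooth and positive on the closed square $[-1,1]\times[0,1]$. Over this square, the hyperbolic distance to $o$ is $\log\frac1y+O(1)$.

Fix $\zeta\in C_c^\infty((-1,1)\times[0,1))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[-\frac12,\frac12]\times[0,\frac12]$. Let $\epsilon>0$ be small and $\lambda\geq4$. For $u\in\{\psi,\chi,f\}$, write $u(z;\epsilon)$ for the function given by Lemma \ref{lem.model}, and define
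$$
\tilde u(z)=u(\lambda z;\epsilon\zeta(z)).
$$
Thus we cut off the parameter and not the solution. Since $u(\cdot\,;0)=0$, the function $\tilde u$ is supported in the square. Put $\tilde u_1=\tilde\chi+c_1\tilde f$ and $\tilde u_2=\tilde\chi-c_2\tilde f$, and
$$
\tilde g=e^{2\tilde\psi}g_\HH+A_1^2e^{2\tilde u_1}g_{S^1}+A_2^2e^{2\tilde u_2}g_{S^{n-2}} .
$$
This is a $G$-invariant $C^6$ metric on $X$. It is complete, because $\tilde\psi$ is bounded and the orbits are compact. The distance $\tilde r$ from $o$ is computed in the orbit space. For small $\epsilon$, it therefore lies between $\frac9{10}$ and $\frac{11}{10}$ times the hyperbolic distance.

\begin{lemma}\label{lem.app}
The tensor $\cK(\tilde g)$ vanishes outside the part of $X$ lying over the square. Over the square,
$$
\sum_{j\leq3}|\nabla^j\cK(\tilde g)|\leq C\epsilon\,\Omega_1(\lambda y)+C\lambda^{-1/4}y^{3/4},\qquad
\sum_{j\leq1}|\nabla^j(\Ric_{\tilde g}+n\tilde g)|\leq C\lambda^{-1/4}y^{3/4}.
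$$
\end{lemma}

\begin{proof}
Write $\ell=\ell(\lambda y)$. The function $s^{1/4}\ell(s)$ is bounded, so
$$
y\ell\leq C\lambda^{-1/4}y^{3/4}.
$$
Let $\tilde J$ be the list consisting of $\tilde\psi$ and the first and second $D$-derivatives of $\tilde\psi,\tilde\chi,\tilde f$. Let $J$ be the same list for the periodic solution, evaluated at $(\lambda z;\epsilon\zeta(z))$. Let $J_0$ be the list of first and second $D$-derivatives of $\log(yA_1)$ and $\log(yA_2)$.

The operator $D$ commutes with dilations, and each $D$-derivative of $\zeta$ is $O(y)$. By Lemma \ref{lem.model} and \eqref{eq.ell}, the $\epsilon$-derivatives of $\psi,\chi,f$ at $\lambda z$ are $O(\ell)$. Hence
$$
J=O(\epsilon\,\Omega_1(\lambda y)),\qquad \tilde J-J=O(y\ell),\qquad J_0=O(y),
$$
and the same bounds hold for three further $D$-derivatives.

By the curvature formulas for warped products, the components of $\cK(\tilde g)$ in an adapted orthonormal frame are
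$$
\cR(\tilde J,J_0)+A_2^{-2}e^{-2\tilde u_2}\,\mathcal S .
$$
Here $\cR$ is a universal smooth function, and $\mathcal S$ is the constant tensor given by the curvature of the unit sphere $S^{n-2}$. The two forms of the hyperbolic metric give $\cR(0,0)=0$ and $\cR(0,J_0)+A_2^{-2}\mathcal S=0$. Therefore
$$
\begin{aligned}
\cK(\tilde g)-\cR(J,0)={}&\big[\cR(\tilde J,J_0)-\cR(\tilde J,0)-\cR(0,J_0)\big]\\
&+\big[\cR(\tilde J,0)-\cR(J,0)\big]+A_2^{-2}(e^{-2\tilde u_2}-1)\mathcal S .
\end{aligned}
$$
The first bracket is $O(|\tilde J||J_0|)=O(y\ell)$, and the second is $O(y\ell)$. Since $|\tilde u_2|\leq C\epsilon\ell$, the last term is $O(y^2\ell e^{C\epsilon\ell})=O(y\ell)$. The same holds after three $D$-derivatives.

Now $\cR(J,0)$ is the tensor $\cK$ of one of the periodic Einstein metrics. So it is $O(\epsilon\,\Omega_1(\lambda y))$, and its Ricci contraction vanishes identically. Finally, the logarithmic derivatives of the warping functions are bounded, together with their $D$-derivatives. Hence the covariant derivatives of these invariant tensors are controlled by the $D$-derivatives of their components.
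\end{proof}

Over the square we have $y^{3/4}\leq Ce^{-\tilde r/2}$. So for $\epsilon$ small and $\lambda$ large, Theorem \ref{thm.pert} of the Appendix applies. It gives a $G$-invariant metric $g=\tilde g+h$ with $\Ric_g=-ng$ and
\begin{equation}\label{eq.h}
|h|+|\nabla h|+|\nabla^2h|\leq C\lambda^{-1/4}e^{-\tilde r/2}.
\end{equation}

Given $\eta\in(0,\frac12)$, fix $\epsilon$ and $\lambda$ so that $|K_g+1|\leq\eta$. Then $(X,g)$ is a Cartan--Hadamard manifold, and it is Gromov hyperbolic. From now on constants may depend on $\epsilon$ and $\lambda$. If $r$ is the $g$-distance from $o$, then $r\leq\frac32\log\frac1y+C$ over the square. Since $\omega(r)\leq4\omega(2r)$, we get $\Omega_1(\lambda y)\leq C\omega(r)$. By Lemma \ref{lem.app} and \eqref{eq.h}, the metric $g$ satisfies \eqref{eq.main}.

\subsection{Energy Growth}
Let $F=S^1\times S^{n-2}$. For $|x|\leq\frac12$ and $\xi\in F$, consider the ray
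$$
\sigma_{x,\xi}:\ y\longmapsto(x,y,\xi),\qquad 0<y\leq\tfrac12 .
$$
Up to bounded factors, the projection of $X$ to the quadrant does not increase distances, and it preserves the lengths of these rays. So the rays are quasi-geodesic, and rays with different $x$ have different endpoints in the Gromov boundary $\partial_\infty X$.

Call a locally Lipschitz map $u:X\to\RR^d$ \textit{separating} if it extends continuously to $X\cup\partial_\infty X$ and the extension is injective on $\partial_\infty X$. Write $B_R$ for the ball of radius $R$ about $o$.

\begin{lemma}\label{lem.energy}
If $\int\omega^2=\infty$, every separating map satisfies
$$
\lim_{R\to\infty}\frac1R\int_{B_R}|du|^n\,dV_g=\infty .
$$
\end{lemma}

\begin{proof}
Let $I=[-\frac12,\frac12]$. On $I\times(0,\frac12]\times F$ we have $\tilde\chi(z)=\chi(\lambda z)$ and $\tilde u_1+(n-2)\tilde u_2=m\tilde\chi$. As $g$ and $\tilde g$ are uniformly equivalent,
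$$
|du|\geq c\,y|\partial_xu|,\qquad dV_g\geq c\,y^{-n}e^{m\tilde\chi}\,dx\,\frac{dy}y\,d\xi .
$$
By H\"older's inequality,
$$
|u(\tfrac12,y,\xi)-u(-\tfrac12,y,\xi)|^n\leq\Big(\int_Ie^{-\tilde\chi}dx\Big)^m\int_Ie^{m\tilde\chi}|\partial_xu|^ndx .
$$
The map $u$ is bounded and separating. So by dominated convergence, the integral of the left side over $F$ has a positive limit as $y\to0$. By Lemma \ref{lem.decay} and periodicity, $\int_Ie^{-\tilde\chi}dx\to0$. Hence
$$
\int_F\int_Ie^{m\tilde\chi}|\partial_xu|^n\,dx\,d\xi\longrightarrow\infty\qquad\text{as }y\to0 .
$$
For large $R$, the ball $B_R$ contains $I\times[e^{-R/2},\frac12]\times F$. Integration against $dy/y$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm.main} and \ref{thm.sharp}}\label{sec.6}

\subsection{Proof of Theorem \ref{thm.main}}
Let $(X,g)$ be the manifold of Section \ref{sec.5}. It is diffeomorphic to $\RR^{n+1}$ and satisfies \eqref{eq.main}. Suppose there is a quasi-isometry $\Phi:X\to X'$, where $(X',g')$ is conformally compact.

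After a bi-Lipschitz change, we may assume that $\rho^2g'$ is smooth on $\overline{X'}$. Then $g'$ has bounded geometry, and it is bi-Lipschitz to the quasihyperbolic metric of a bounded uniform space. So it is Gromov hyperbolic, and its Gromov compactification is $\overline{X'}$; see \cite[Chapter 3]{BHK}. A quasi-isometry of proper geodesic Gromov hyperbolic spaces extends continuously at the boundary, and induces a homeomorphism of the boundaries \cite[Chapter III.H]{BH}. Thus $\partial\overline{X'}$ is homeomorphic to $S^n$, and $\dim X'=n+1$.

Choose a smooth embedding $\iota:\overline{X'}\to\RR^d$. Then $|d\iota|_{g'}\leq C\rho$, and $\log\rho$ is Lipschitz for $g'$. Let $\{z_j\}$ be a maximal $1$-separated set in $X$. Let $\{\varphi_j\}$ be a uniformly Lipschitz partition of unity subordinate to the balls $B(z_j,2)$, and put
$$
u=\sum_j\varphi_j\,\iota(\Phi(z_j)).
$$
On $B(z_j,2)$ we have
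$$
|u-\iota(\Phi(z_j))|+|du|\leq C\rho(\Phi(z_j)).
$$
In particular, $u$ is separating.

Each unit ball of $X'$ contains boundedly many of the points $\Phi(z_j)$, counted with multiplicity. If $z_j\in B_{R+2}$ and $R\geq1$, then $\rho(\Phi(z_j))\geq e^{-CR}$. Since $dV_{g'}=\rho^{-n-1}dV_{\rho^2g'}$, it follows that
$$
\int_{B_R}|du|^ndV_g\leq C\sum_{z_j\in B_{R+2}}\rho(\Phi(z_j))^n\leq C\int_{\{\rho\geq e^{-C'R}\}}\rho^n\,dV_{g'}\leq C''R .
$$
This contradicts Lemma \ref{lem.energy}. \qed

\subsection{Proof of Theorem \ref{thm.sharp}-(a) and (b)}
We have $\bar g_r'=2\bar g_rB$, and $|B|\leq C\omega$ by Lemma \ref{lem.ric}. If $\int\omega<\infty$, then $\bar g_r$ converges uniformly to a metric, and $d\rho^2+\bar g_r$ is continuous up to $\rho=e^{-r}=0$. This proves (a).

Now assume $\int\omega^2<\infty$. The volume form $d\bar v$ of $\bar g_r$ has logarithmic derivative $\tr B=O(\omega^2)$. So it converges uniformly to a positive limit. Fix $p\geq1$ and $s\geq0$, and for $r\geq s$ define
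$$
T=\bar g_r^{-1}\bar g_s,\qquad\theta=\tr T,\qquad Z=\theta^{p-1}T .
$$
The endomorphism $T$ is positive and self-adjoint for $g_r$, so $|T|\leq\theta$. Also $T'=-2BT$ and $|\nabla T|\leq C|\Gamma_r-\Gamma_s|\,\theta$. By Lemma \ref{lem.ric},
\begin{equation}\label{eq.Z}
|Z|\leq\theta^p,\qquad|Z'|+|\nabla Z|\leq C\omega\,\theta^p .
\end{equation}
Here and below the constants depend on $p$ but not on $s$. Put
$$
\mathcal E=\int_\Sigma\theta^p\,d\bar v,\qquad\mathcal A=\int_\Sigma\tr(BZ)\,d\bar v .
$$
Then $|\mathcal A|\leq C\omega\,\mathcal E$, and
$$
\mathcal E'=-2p\mathcal A+O(\omega^2)\mathcal E,\qquad
\mathcal A'+n\mathcal A=\int_\Sigma\tr\big((B'+nB)Z\big)\,d\bar v+O(\omega^2)\mathcal E .
$$
Insert \eqref{eq.gauss} in the last integral and integrate by parts on $(\Sigma,g_r)$. Since $|\Gamma|\leq C\omega$, \eqref{eq.Z} shows that this integral is $O(\omega^2)\mathcal E$. Hence
$$
\Big(\mathcal E-\frac{2p}n\mathcal A\Big)'=O(\omega^2)\,\mathcal E .
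$$
For $s$ large, depending on $p$, Gronwall's inequality gives
\begin{equation}\label{eq.moment}
\int_\Sigma\theta^p\,d\bar v\leq(1+C\omega(s))\exp\Big(C\int_s^\infty\omega^2\Big)\,n^p\,\mathrm{Vol}(\bar g_s)\qquad\text{for all }r\geq s.
\end{equation}

First fix $s$. Then \eqref{eq.moment} bounds $\bar g_r^{-1}$ in $L^p$. This holds for every $p$, and the determinants are bounded above and below. So $\bar g_r$ is also bounded in every $L^p$.

Next take $p=1$ and let $s\to\infty$. Uniformly for $r\geq s$ we have $\det T\to1$. So by \eqref{eq.moment}, the nonnegative function $\theta-n(\det T)^{1/n}$ tends to zero in $L^1$. By the equality case of the arithmetic-geometric mean inequality, the eigenvalues of $T$ tend to $1$ in measure. Together with the bounds in every $L^p$, this shows that $\bar g_r$ and $\bar g_r^{-1}$ are Cauchy in every $L^p$. Their limits are inverse to each other almost everywhere. \qed

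\subsection{Proof of Theorem \ref{thm.sharp}-(c)}
Let $(X,g)$ be the manifold of Section \ref{sec.5}, and let $\Sigma=\partial B_1$. Radial projection onto $\Sigma$ extends continuously to a homeomorphism $\partial_\infty X\to\Sigma$.

\subsubsection{Case 1: $\int\omega=\infty$}
Consider a ray $\sigma=\sigma_{x,\xi}$ with $x=\frac\pi{2\lambda}$. By Lemma \ref{lem.seed}-(3) and \eqref{eq.size}, $\tilde f\to\infty$ along $\sigma$. The Killing fields of $SO(2)$ and of $SO(n-1)$ have lengths comparable to $A_1e^{\tilde u_1}$ and bounded by $CA_2e^{\tilde u_2}$, respectively. So along $\sigma$, the ratio of the second length to the first is $O(e^{-(c_1+c_2)\tilde f})$, which tends to $0$.

In polar coordinates about $o$, these fields are tangent to $\Sigma$ and independent of $r$. Suppose the metrics $\bar g_r$ were uniformly equivalent. Then the Killing fields of $SO(n-1)$ would vanish at the point of $\Sigma$ corresponding to the endpoint of $\sigma$. The geodesic from $o$ to that endpoint would be fixed by $SO(n-1)$, so it would lie in $\{A_2=0\}$. By the Morse lemma, $\sigma$ would stay at bounded distance from $\{A_2=0\}$. This is false, since $A_2\to\infty$ along $\sigma$. This proves (c.1).

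\subsubsection{Case 2: $\int\omega^2=\infty$}
Let $u$ be the radial projection onto $\Sigma$, composed with an embedding into $\RR^{n+1}$ and extended over $B_1$. It is separating. By Bishop's comparison theorem, $d\bar v\leq C\,dV_{g_0}$. Therefore
$$
\int_{B_{R+1}\setminus B_1}|du|^ndV_g\leq C\int_0^R\int_\Sigma|\bar g_r^{-1}|_{g_0}^{n/2}\,dV_{g_0}\,dr .
$$
Lemma \ref{lem.energy} now gives (c.2). \qed

\section{Appendix}\label{sec.app}

We prove the perturbation theorem used in Section \ref{sec.5}. The method is that of \cite{GL,Le}. What must be added is a linear estimate that is uniform among manifolds which need not be conformally compact.

Let $(X^{n+1},\tilde g)$ be complete and simply connected, with $n\geq3$ and $\tilde g$ of class $C^6$. Assume
\begin{equation}\label{eq.pinch}
\sum_{j\leq3}|\nabla^j\cK(\tilde g)|\leq\delta,
\end{equation}
with $\delta$ small. Let $\tilde r$ be the distance from a point $o$, and put $V=\cosh\tilde r$. For symmetric $2$-tensors define
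$$
\|h\|_l=\sup_z\,V(z)^{1/2}\|h\|_{C^{l,\alpha}(B(z,1))},\qquad Lh=\nabla^*\nabla h-2h+2(\tr h)\tilde g .
$$
On $\HH^{n+1}$ we have $L=\Delta_L+2n$, where $\Delta_L$ is the Lichnerowicz Laplacian. We use the following case of \cite[Theorem C and Proposition D]{Le}, also recorded in \cite[Section 5]{BL}.

\begin{lemma}[Lee]\label{lem.lee}
On $\HH^{n+1}$, for $0<s<n$, the operator $L$ is an isomorphism from $V^{-s}C^{2,\alpha}$ to $V^{-s}C^{0,\alpha}$, where the H\"older norms are uniform on unit balls.
\end{lemma}

\begin{lemma}\label{lem.unif}
There are $\delta_0,C>0$, depending only on $n$, with the following property. If $\delta\leq\delta_0$ and $\|F\|_0<\infty$, then $Lh=F$ has a unique solution with $\|h\|_2<\infty$, and $\|h\|_2\leq C\|F\|_0$.
\end{lemma}

\begin{proof}
By Hessian comparison,
\begin{equation}\label{eq.V}
|\nabla V|\leq V,\qquad|\nabla^2V-V\tilde g|\leq C\delta V .
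\end{equation}

We first prove the estimate for $h$ with $\|h\|_2<\infty$. By Schauder estimates, it suffices to bound $\sup V^{1/2}|h|$. If this fails, there are manifolds with $\delta_j\to0$, tensors $h_j$ and points $z_j$ such that
$$
\sup V_j^{1/2}|h_j|=1,\qquad V_j^{1/2}|h_j|(z_j)\geq\tfrac12,\qquad\|Lh_j\|_0\to0 .
$$
In normal coordinates at $z_j$, a subsequence of the metrics converges in $C^2_{\rm loc}$ to the hyperbolic metric. Passing to a further subsequence, $V_j/V_j(z_j)\to V_\infty$ and $V_j(z_j)^{1/2}h_j\to h_\infty$, where
$$
h_\infty\neq0,\qquad Lh_\infty=0,\qquad |h_\infty|\leq V_\infty^{-1/2}.
$$

By \eqref{eq.V}, the Hessian of $V_\infty$ is $V_\infty$ times the metric. In polar coordinates about the base point, $V_\infty=\cosh R+\kappa\sinh R\cos\beta$, where $0\leq\kappa\leq1$ and $\beta$ is the angle with a fixed direction. Hence $V_\infty\geq\frac12\sinh R\,\sin^2\beta$, and
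$$
\int_{B_{R+1}\setminus B_R}|h_\infty|\,dV\leq Ce^{(n-1/2)R}\qquad(R\geq1).
$$
Let $\varphi$ be a smooth tensor with compact support. By Lemma \ref{lem.lee}, $\varphi=Lk$ with $|k|+|\nabla k|=O(e^{-(n-1/4)R})$. Cut off $k$ between radii $R$ and $R+1$, and integrate by parts against $h_\infty$. This gives $\int\langle h_\infty,\varphi\rangle=O(e^{-R/4})$. So $h_\infty=0$, a contradiction. The estimate and uniqueness follow.

For existence, suppose first that $F$ has compact support. If $Lh=F$, then $\Delta|h|\geq-2|h|-|F|$ where $h\neq0$. By \eqref{eq.V}, for small $\delta$,
$$
\Delta V^{-3/2}\leq-\left(\tfrac32(n-\tfrac32)-C\delta\right)V^{-3/2}\leq-\tfrac{17}8V^{-3/2}.
$$
Consider a solution on a large ball with zero boundary values. Evaluating at a maximum point of $V^{3/2}|h|$, we get $\sup V^{3/2}|h|\leq8\sup V^{3/2}|F|$. So these Dirichlet problems are solvable, by the Fredholm alternative. Their solutions subconverge to a global solution with $\|h\|_2<\infty$. For general $F$, truncate and use the uniform estimate.
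\end{proof}

\begin{theorem}\label{thm.pert}
There are $\delta_1,C>0$, depending only on $n$, with the following property. Suppose \eqref{eq.pinch} holds with $\delta\leq\delta_1$, and $\|\Ric_{\tilde g}+n\tilde g\|_0\leq\delta_1$. Then there is a tensor $h$ with
$$
\|h\|_2\leq C\|\Ric_{\tilde g}+n\tilde g\|_0
$$
such that $g=\tilde g+h$ satisfies $\Ric_g=-ng$. It is invariant under all isometries of $\tilde g$ that fix $o$.
\end{theorem}

\begin{proof}
Let $\tau^c=g^{ab}(\Gamma^c_{ab}(g)-\Gamma^c_{ab}(\tilde g))$ be the DeTurck vector field, and put
$$
\mathcal Q(h)=2(\Ric_g+ng)-\mathrm{Lie}_\tau g .
$$
The linearization of $\mathcal Q$ at $h=0$ is $\Delta_L+2n$. This differs from $L$ by a zeroth order term linear in $\cK(\tilde g)$. Therefore $\mathcal Q(h)=\mathcal Q(0)+Lh+\mathcal N(h)$, where $\mathcal N(0)=0$ and, for small $h$ and $h'$,
$$
\|\mathcal N(h)-\mathcal N(h')\|_0\leq C(\delta+\|h\|_2+\|h'\|_2)\|h-h'\|_2 .
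$$
By Lemma \ref{lem.unif} and the contraction principle, $\mathcal Q(h)=0$ has a unique small solution, and it satisfies the stated bound. Uniqueness gives the invariance.

By elliptic regularity $g$ is $C^4$. The Bianchi identity then gives $\Delta_g\tau+\Ric_g(\tau)=0$. Since $\Ric_g<0$ and $\tau\to0$ at infinity, the maximum principle for $|\tau|^2$ shows that $\tau=0$. Hence $g$ is Einstein, and in particular it is smooth in harmonic coordinates.
\end{proof}

\end{document}
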